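\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
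\numberwithin{equation}{section}

\title{\large\textbf{JOINT COKERNELS OF SYMMETRIC AND HERMITIAN $p$-ADIC MATRICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung and Lee described, for $m\le 4$, the tuples $(\cok(A+px_1I),\dots,\cok(A+px_mI))$ which arise from a square matrix $A$ over $\Z_p$. In this paper, we give a combinatorial criterion for every $m$ which also covers matrices with symmetry. Hermitian matrices obey additional parity conditions, and we determine their tuples for every $p$. For symmetric matrices we prescribe the pairings on the cokernels as well, and further conditions come from quadratic reciprocity. These are necessary for every odd $p$ and sufficient for $p>4^{m+1}(m+2)^2$; an exponential bound cannot be avoided. For $m\le4$ we describe the symmetric and Hermitian tuples by explicit inequalities. For $m\ge 8$ we show that the symmetric answer depends on $x_1,\dots,x_m$, even if the pairings are ignored.
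\end{abstract}

\section{Introduction}

By a theorem of Friedman and Washington \cite{FW89}, the cokernel of a large Haar random matrix over $\Z_p$ follows the Cohen--Lenstra distribution. A symmetry changes the limit: see Wood \cite{Woo17} for symmetric matrices, Clancy, Kaplan, Leake, Payne and Wood \cite{CKLPW15} for the pairing on their cokernels, and Lee \cite{Lee23b} for Hermitian matrices. One can also attach several cokernels $\cok(A+yI)$ to one matrix $A$. Without symmetry, they are asymptotically independent if the shifts $y$ are distinct modulo $p$ \cite{Lee23a,CY23}, but not if the shifts are congruent \cite{Lee24}. For symmetric $A$, the module $\cok(A+tI)$ over the polynomial ring, which determines all these cokernels, appears in the work of Lvov and Van Werde \cite{LVW26} on spectra of graphs.

For congruent shifts, the first question is which tuples of cokernels occur at all. Let $m\ge2$ and let $X_m=(x_1,\dots,x_m)$ be a tuple of distinct elements of $\Z_p$. Write $\calC_{X_m}$ for the set of tuples $(\cok(A+px_iI))_{1\le i\le m}$, where $A$ runs over square matrices of all sizes over $\Z_p$. Given finitely generated $\Z_p$-modules $H_1,\dots,H_m$, let $d_{r,i}$ be the number of summands $\Z/p^r\Z$ of $H_i$, and put $D_r=\sum_i d_{r,i}$ and $s_i=\dim_{\F_p}H_i/pH_i$.

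\begin{theorem}\label{thmJL}
(Jung and Lee \cite[Theorem 1.8]{JL24}) Let $m\le4$ and let the $x_i$ be distinct modulo $p$. Then $(H_1,\dots,H_m)\in\calC_{X_m}$ if and only if $s_1=\dots=s_m$, $(m-1)d_{1,i}\le D_1$ for all $i$ and, when $m=4$,
$$d_{1,i}+2(d_{1,j}+d_{2,j})\le D_1+D_2\quad\text{for all }i,j.$$
\end{theorem}

We extend this theorem to all $m$ and to matrices with symmetry. Let $\Z_{p^d}$ be the unramified extension of $\Z_p$ of degree $d$. Let $\calC^{\her}_{X_m}$ be the set of tuples $(H_i)$ such that $\cok(A+px_iI)\cong\Z_{p^2}\otimes H_i$ for all $i$, for some Hermitian matrix $A$ over $\Z_{p^2}$. If $B$ is symmetric over $\Z_p$, the torsion subgroup of $\cok(B)$ carries the pairing $(Bv,Bv')\mapsto v^TBv'\in\Q_p/\Z_p$, where $v,v'$ have entries in $\Q_p$. For odd $p$, let $\widetilde\calC^{\sym}_{X_m}$ be the set of tuples of modules with pairings $(\cok(A+px_iI))_i$ with $A$ symmetric over $\Z_p$. Forgetting the pairings gives a set $\calC^{\sym}_{X_m}\subset\calC^{\her}_{X_m}$.

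\begin{problem}
Determine $\calC_{X_m}$, $\calC^{\her}_{X_m}$ and $\widetilde\calC^{\sym}_{X_m}$ for every $m$.
\end{problem}

Our answer is stated on a tree. Put $y_i=px_i$ and let $v$ be the $p$-adic valuation. Let $T$ be the union of $m$ rays $\{(i,h):h\ge0\}$, where $(i,h)$ and $(i',h)$ are identified if $h\le v(y_i-y_{i'})$. We call $h$ the \emph{height}. There is one point $\xi_0$ of height $1$, and the segment below it is the \emph{trunk}. If the $x_i$ are distinct modulo $p$, then $\xi_0$ is the only branch point.

\begin{definition}
A \emph{profile} of rank $s$ consists of the following data.
\begin{enumerate}
\item A finite set of \emph{vertices} of $T$, of rational heights at least $1$, containing $\xi_0$ and all branch points. They cut $T$ into \emph{edges}. The unbounded edge on the $i$-th ray is denoted by $e^{(i)}$.
\item Continuous functions $0\le\lambda_1\le\dots\le\lambda_s$ on $T$. On each edge $e$ they have the form $\lambda_j=a_j(e)+b_j(e)h$ with $a_j(e),b_j(e)\in\Z$, and $a_j=0$ on the trunk.
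\item Units $w_j(e)\in\Z_p^\times$, for each edge $e$ and $1\le j\le s$.
\end{enumerate}
Its \emph{end} is the tuple $(\cok(B_i))_i$, where $B_i=\diag\big(w_j(e^{(i)})p^{\lambda_j(i,\infty)}\big)_{1\le j\le s}$ and $p^\infty=0$.
\end{definition}

One should think of $\lambda_j(i,h)$ as the valuation of the $j$-th elementary divisor of $A+tI$ at a generic point of the disc $v(t-y_i)\ge h$. The units matter only for symmetric matrices.

Let $\xi=(i,r/N)$ be a vertex, with $r/N$ in lowest terms. Let $e_\infty$ be the edge below $\xi$. Label the edges leaving $\xi$ upwards as $e_c$, for $c$ in a subset $C=C_\xi$ of $\F_p$, as follows. If $N=1$, the edge on the $i'$-th ray has $c\equiv (y_{i'}-y_i)/p^r$. If $N>1$, the only such edge has $c=0$. Choose $0\le\alpha<N$ with $\alpha r\equiv1\pmod N$, and define the integers
$$l_j=N\lambda_j(\xi),\qquad n_j(e)=\frac{b_j(e)-\alpha l_j}{N},\qquad
\delta_j=n_j(e_\infty)-\sum_{c\in C}n_j(e_c)=\frac1N\Big(b_j(e_\infty)-\sum_{c\in C}b_j(e_c)\Big).$$
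For $J\subset\{1,\dots,s\}$ put $\delta(J)=\sum_{j\in J}\delta_j$. For odd $p$, let $\chi$ be the Legendre symbol and put
$$\gamma_j(c)=\chi\Big(w_j(e_c)w_j(e_\infty)\prod_{c'\in C\setminus\{c\}}(c-c')^{n_j(e_{c'})}\Big).$$
We call $J$ \emph{coherent} at $\xi$ if $\delta(J)$ is even and
\begin{gather}
\prod_{j\in J}\gamma_j(c)=1\quad\text{for every }c\in C,\label{C1}\\
\prod_{c\in C\cup\{\infty\}}\ \prod_{j,k\in J,\ j<k}\chi\Big((-1)^{n_j(e_c)n_k(e_c)}w_j(e_c)^{n_k(e_c)}w_k(e_c)^{n_j(e_c)}\Big)=1.\label{C2}
\end{gather}

\begin{definition}
Put $\rho^{\gen}(J)=0$ and
$$\rho^{\her}(J)=\begin{cases}0&(\delta(J)\text{ even})\\1&(\delta(J)\text{ odd}),\end{cases}\qquad
\rho^{\sym}(J)=\begin{cases}0&(J\text{ coherent})\\1&(\delta(J)\text{ odd})\\2&(\text{otherwise}).\end{cases}$$
Let $J_k^\varepsilon=\{j\le k:l_j\equiv\varepsilon\pmod 2\}$. For $\star\in\{\gen,\her,\sym\}$, a profile is \emph{$\star$-admissible} if
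\begin{equation}\label{adm}
\delta_1+\dots+\delta_k\ \ge\ \rho^\star(J_k^0)+\rho^\star(J_k^1)
\end{equation}
at every vertex and for every $1\le k\le s$.
\end{definition}

The following is our main theorem. Its substance lies in the Hermitian and symmetric cases; matrices without symmetry are the degenerate case of the same argument.

\begin{theorem}\label{main}
\begin{enumerate}
\item Assume that the $x_i$ are distinct modulo $p$, or that $p>m$. Then $\calC_{X_m}$ is the set of ends of $\gen$-admissible profiles, and $\calC^{\her}_{X_m}$ is the set of ends of $\her$-admissible profiles.
\item For every odd $p$, each element of $\widetilde\calC^{\sym}_{X_m}$ is the end of a $\sym$-admissible profile. The converse holds if $p>4^{m+1}(m+2)^2$.
\end{enumerate}
In each case it suffices to consider profiles of rank $s=s_1=\dots=s_m$.
\end{theorem}

\begin{corollary}\label{cor}
Let the $x_i$ be distinct modulo $p$, and identify each module with its list of exponents.
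\begin{enumerate}
\item We have $\calC^{\her}_{X_m}\subset\calC_{X_m}$, and both sets depend only on $m$.
\item For $p>4^{m+1}(m+2)^2$, the set $\calC^{\sym}_{X_m}$ depends only on the signs $\chi(x_i-x_j)$ $(i\ne j)$. It equals $\calC^{\her}_{X_m}$ if all these signs are $1$.
\end{enumerate}
\end{corollary}

Both new kinds of conditions exclude tuples. In the range of Theorem \ref{thmJL}, the parity condition amounts to one floor function, and $p$ need not be large.

\begin{theorem}\label{four}
Let the $x_i$ be distinct modulo $p$. For $m\le3$, the sets $\calC^{\her}_{X_m}$ and (for odd $p$) $\calC^{\sym}_{X_m}$ are equal to $\calC_{X_m}$. For $m=4$,
$$\calC^{\sym}_{X_4}=\calC^{\her}_{X_4}=\left\{(H_1,\dots,H_4):\begin{matrix}s_1=\dots=s_4,\ \ 3d_{1,i}\le D_1\ \text{ and}\\ d_{1,i}+2(d_{1,j}+d_{2,j})\le D_1+2\lfloor D_2/2\rfloor\ \text{ for all }i,j\end{matrix}\right\}.$$
\end{theorem}

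For instance, the tuple $H_1=H_2=H_3=\Z/p\Z\times\Z/p^3\Z$, $H_4=\Z/p\Z\times\Z/p^2\Z$ lies in $\calC_{X_4}$ but comes from no symmetric or Hermitian matrix.

\begin{theorem}\label{eight}
Let $m\ge8$ and let the $x_i$ be distinct modulo $p$. Put $H_1=H_2=(\Z/p^2\Z\,)^0\times(\Z/p^3\Z)^2$, $H_3=\dots=H_8=\Z/p^2\Z\times\Z_p$ and $H_i=\Z/p^2\Z\times\Z/p^4\Z$ for $i>8$. Then $(H_i)\in\calC^{\sym}_{X_m}$ if and only if $\prod_{j=3}^8(x_1-x_j)(x_2-x_j)$ is a square modulo $p$. In particular, $\calC^{\sym}_{X_m}$ depends on $X_m$ whenever $p\ge m\ge 8$.
\end{theorem}

The converse in Theorem \ref{main}(2) is false for $m\le p<2^{m-1}-1$ (Example \ref{small}), so a bound exponential in $m$ is needed. We do not determine $\widetilde\calC^{\sym}_{X_m}$ below our bound. There the criterion characterizes the tuples which occur over an unramified extension of odd degree (Remark \ref{rmk}).

Recording elementary divisors along valuations is the spherical tropicalization of Tevelev and Vogiannou \cite{TV15}, and for $\star=\gen$ the inequality \eqref{adm} is a balancing condition of the kind studied by Coles \cite{Col25}. The passage to matrix polynomials follows \cite{JL24}, and the two forms in Lemma \ref{local} are Springer's residue forms. The main work here is to identify the correction term $\rho^\star$ and to realize every admissible profile.

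Section \ref{S2} translates the problem to matrices over $\Z_p[[t]]$ and sets up a blow-up of that ring. We prove the necessary condition of Theorem \ref{main} in Section \ref{S31}, and the sufficient condition in Sections \ref{S32} and \ref{S33}. Section \ref{S4} contains the proofs of Theorems \ref{four} and \ref{eight}, together with two examples.

\section{Preliminaries}\label{S2}

We fix some notation and recall standard facts.
\begin{itemize}
\item The ring with involution $\fo$ is $\Z_p\times\Z_p$ with the swap in type $\gen$, $\Z_{p^2}$ with the conjugation in type $\her$, and $\Z_p$ with the identity in type $\sym$. In type $\sym$, $p$ is odd. We write $\rho$ for $\rho^\star$.

\item For a $\Z_p$-algebra $S$, put $S'=\fo\otimes S$. A \emph{form} over $S$ is a square matrix $P$ over $S'$ equal to its conjugate transpose $P^*$. In type $\gen$ it is a pair $(M,M^T)$ with $M$ arbitrary. For invertible $g$, the forms $P$ and $g^*Pg$ are \emph{congruent}. Let $\calU(S)$ be the group of upper unitriangular matrices over $S'$.

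\item A form over a field or a discrete valuation ring is congruent to a diagonal one. So the cokernel of a form $B$ over $\Z_p$ is $\fo\otimes H$ for some $H$, and we write $\cok(B)\cong H$. In type $\sym$ this includes the pairing. Congruences and invertible direct summands do not change $\cok(B)$.

\item Let $q$ be odd. At a place of $\F_q(u)$ with uniformizer $\pi$, the Hilbert symbol $(w\pi^n,w'\pi^{n'})$, for units $w,w'$, is the quadratic character of the residue of $(-1)^{nn'}w^{n'}w'^{\,n}$. The Hasse invariant $\prod_{j<k}(g_j,g_k)$ of $\diag(g_j)$ depends only on the congruence class over the completion, and its product over all places is $1$ \cite{OMe63}.

\item Distinct monic irreducible $G,G'\in\F_p[u]$ satisfy $(G/G')=(-1)^{\frac{p-1}2\deg G\deg G'}(G'/G)$, where $(\cdot/\cdot)$ is the quadratic residue symbol \cite[Theorem 3.3]{Ros02}.
\end{itemize}

\subsection{Matrix polynomials}

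\begin{lemma}\label{lin}
For a tuple $(H_i)$, the following are equivalent.
\begin{enumerate}
\item There is a form $A$ over $\Z_p$ with $\cok(A+y_iI)\cong H_i$ for all $i$.
\item There is a form $P$ over $\Z_p[[t]]$ with $\cok(P(y_i))\cong H_i$ for all $i$.
\item There is such a form $P$ over $\Z_p[t]$ with $P\equiv0\pmod{(p,t)}$ and $\det P\ne0$.
\end{enumerate}
In (3), the size of $P$ is $s=s_1=\dots=s_m$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Given (2), a constant congruence makes $P$ modulo $(p,t)$ the direct sum of an invertible block and a zero block. Splitting off the invertible block, we get $P\equiv0\pmod{(p,t)}$. Replace $P$ by its remainder modulo $\Pi=\prod_i(t-y_i)$ and add $t^n\Pi I$. This does not change the $P(y_i)$, and it gives (3). We can choose $n$ so that $P=\sum_k P_kt^k$ is monic of degree $2d+1$ with $d$ even.

To deduce (1), we use the symmetric block Kronecker linearization (see \cite{FPS16}). Put
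$$M(t)=\bigoplus_{k=0}^d(P_{2k}+tP_{2k+1}),\qquad E(t):(v_0,\dots,v_d)\mapsto(tv_{k-1}-v_k)_{1\le k\le d},\qquad K_0+tK_1=\begin{pmatrix}M&E^*\\E&0\end{pmatrix}.$$
For a form $M$ over $\Z_p$ and a surjective $E$, such a block matrix is congruent to $M|_{\ker E}\oplus\left(\begin{smallmatrix}*&I\\I&0\end{smallmatrix}\right)$. The kernel of $E(y_i)$ consists of the vectors $(v_0,y_iv_0,\dots,y_i^dv_0)$, so $\cok(K_0+y_iK_1)\cong\cok(P(y_i))$. The same observation applied to $K_1$ shows that $K_1$ is invertible, and in type $\sym$ its determinant is $(-1)^{ds}=1$ up to a square. Hence $g^*K_1g=I$ for some invertible $g$, and we take $A=g^*K_0g$.
\end{proof}

\subsection{Valuations}

A point $\xi=(i,h)$ of $T$ defines the valuation $v_\xi\big(\sum_b c_b(t-y_i)^b\big)=\min_b(v(c_b)+bh)$ of $\Q_p(t)$. For a polynomial $f$, the function $v_\xi(f)$ is concave on each ray. If $h=r/N$ and $\alpha r+\beta N=1$ with $0\le\alpha<N$, put
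$$u=(t-y_i)^N/p^r,\qquad\varpi=(t-y_i)^\alpha p^\beta,\qquad\text{so that}\qquad p=\varpi^Nu^{-\alpha},\quad t-y_i=\varpi^ru^\beta.$$
Then $\varpi$ is a uniformizer of $v_\xi$, and the residue field is $\F_p(u)$. For $f\ne0$, let $\res_\xi f$ be the residue of $f/\varpi^{Nv_\xi(f)}$.

Suppose that the valuation of a polynomial $f$ is linear on an edge $e$ of the $i$-th ray. Then a single term $wp^a(t-y_i)^b$ of $f$, with $w$ a unit, has the smallest valuation throughout the interior of $e$. We call it the \emph{leading monomial} of $f$ on $e$; the data $a$, $b$ and $\overline w=w\bmod p$ do not depend on $i$. We extend this notion multiplicatively to quotients of such polynomials. If the vertex $\xi$ is an endpoint of $e$ and $n=b/N-\alpha v_\xi(f)$, the Newton polygon shows that
\begin{equation}\label{lead}
\res_\xi f\text{ has leading term }\ \overline w\,(u-c)^n\text{ at }u=c\ \text{ if }e=e_c,\qquad \overline w\,u^n\text{ at }u=\infty\ \text{ if }e=e_\infty .
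\end{equation}

If $f\in\Z_p[t]$ and $v_{\xi_0}(f)=k$, then $p^{-k}f(pu)\bmod p$ is a nonzero polynomial of degree at most $k$. So, when the $x_i$ are distinct modulo $p$,
\begin{equation}\label{roots}
v(f(y_i))\ge k\text{ for all }i,\text{ with strict inequality for at most }k\text{ indices }i.
\end{equation}

\subsection{A regular model}

The \emph{free places} at a vertex $\xi$ are the finite places of $\F_p(u)$ outside $C_\xi$, together with $\infty$ when $\xi=\xi_0$. Note that $0\in C_\xi$. For a finite free place $\fc$, let $S_\fc$ be the localization of $\Z_p[u^{\pm1},\varpi]$ at the corresponding maximal ideal containing $\varpi$, and put $\varpi_\fc=\varpi$. For the place $\infty$ at $\xi_0$, put $\varpi_\fc=pu=t-y_i$, and let $S_\fc$ be the localization of $\Z_p[\varpi_\fc,1/u]$ at $(\varpi_\fc,1/u)$. In both cases $S_\fc$ is a two-dimensional regular local ring containing $\Z_p[t]$, and $S_\fc/(\varpi_\fc)$ is the valuation ring of $\fc$. Let $\widehat S_\fc$ be its completion.

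Blowing up the closed point of $\operatorname{Spec}\Z_p[[t]]$ gives an exceptional curve whose valuation is $v_{\xi_0}$. Let $L_i\cong\operatorname{Spec}\Z_p$ be the strict transform of $t=y_i$. Blowing up the point where $L_i$ meets the curve of $(i,h)$ gives the curve of $(i,h+1)$. Blowing up the intersection of two curves of heights $r/N$ and $r'/N'$ gives the curve of height $(r+r')/(N+N')$. Finitely many such steps therefore give a regular scheme $\calX$ on which every vertex of a given profile appears as an exceptional curve. All exceptional curves come from points of $T$ of height at least $1$. Each free place $\fc$ is a closed point of $\calX$ lying on just one exceptional curve and on no $L_i$, with completed local ring $\widehat S_\fc$. As for every regular scheme which is proper and birational over a two-dimensional regular local ring, we have $H^0(\calX,\calO_\calX)=\Z_p[[t]]$ and $H^1(\calX,\calO_\calX)=0$ \cite[Proposition 1.2]{Lip69}.

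\begin{lemma}\label{patch}
Let $Z$ be an effective divisor on $\calX$ meeting the exceptional locus only at a free place $\fc$, with local equation $\Phi$. Put $\Gamma=H^0(\calX\setminus Z,\calO_\calX)$. Then $\calU(\widehat S_\fc[1/\Phi])=\calU(\Gamma)\,\calU(\widehat S_\fc)$.
\end{lemma}

\begin{proof}
The scheme $nZ$ is finite over $\Z_p[[t]]$ and $\fc$ is its only closed point, so it is $\operatorname{Spec}\widehat S_\fc/(\Phi^n)$. Since $H^1(\calX,\calO_\calX)=0$, the map $H^0(\calX,\calO_\calX(nZ))\to\Phi^{-n}\widehat S_\fc/\widehat S_\fc$ is onto. Hence $\widehat S_\fc[1/\Phi]=\Gamma+\widehat S_\fc$. Suppose that the first $d-1$ superdiagonals of $V\in\calU(\widehat S_\fc[1/\Phi])$ vanish. Write the $d$-th as $V_1+V_2$, with $V_1$ over $\Gamma'$ and $V_2$ over $\widehat S_\fc'$. Then the first $d$ superdiagonals of $(I+V_1)^{-1}V(I+V_2)^{-1}$ vanish, and we conclude by induction.
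\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The necessary condition}\label{S31}

The correction term in \eqref{adm} comes from the next lemma. It says that the indices with $l_j$ even and those with $l_j$ odd each give an integral form on their own.

\begin{lemma}\label{local}
Let $S$ be a two-dimensional regular local $\Z_p$-algebra, and let $\varpi$ be a regular parameter dividing $p$. Write $\ord$ for the valuation of $S/(\varpi)$. Let $Q$ be a $k\times k$ form over $S$ such that $Q=U^*\diag(\varpi^{l_j}g_j)U$, where $U\in\calU(S_{(\varpi)})$, $g_j\in S_{(\varpi)}^\times$ and $l_j\ge0$. Then for $\varepsilon=0,1$, the form $\diag(\overline g_j:l_j\equiv\varepsilon\bmod 2)$ is congruent over the fraction field of $S/(\varpi)$ to a form $Q_\varepsilon$ over $S/(\varpi)$, and
$$\ord\det Q_0+\ord\det Q_1=\sum_{j=1}^k\ord\overline g_j.$$
\end{lemma}

\begin{proof}
Let $L=S'^k$ with the form $Q$, and let $v_1,\dots,v_k$ be the orthogonal basis of $L_{(\varpi)}$ given by the columns of $U^{-1}$. Let $\Lambda_0$ and $\Lambda_1$ be the $S'_{(\varpi)}$-lattices with bases $\varpi^{-\lfloor l_j/2\rfloor}v_j$ and $\varpi^{-\lceil l_j/2\rceil}v_j$. They are dual to each other, and $\varpi\Lambda_1\subset\Lambda_0\subset\Lambda_1$. The two diagonal forms in the statement are those induced by $Q$ on $\Lambda_0/\varpi\Lambda_1$ and by $\varpi^{-1}Q$ on $\varpi\Lambda_1/\varpi\Lambda_0$.

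Put $M_\varepsilon=L[1/\varpi]\cap\Lambda_\varepsilon$. It lies in $\varpi^{-n}L$ for some $n$, so it is finitely generated. The modules $M_0/\varpi M_1$ and $\varpi M_1/\varpi M_0$ embed in the two spaces above and span them. They are thus torsion-free of constant rank over $S'/(\varpi)$. This ring is a product of principal ideal domains, so they are free. Lift bases of them to $M_0$ and $\varpi M_1$. By Nakayama's lemma the $k$ lifts generate $M_0$, so they are a basis of $L[1/\varpi]$.

The pairing of $M_0$ with $M_1$ takes values in $S'[1/\varpi]\cap S'_{(\varpi)}=S'$. Hence the Gram matrix of the lifts is $\left(\begin{smallmatrix}W_0&\varpi W\\\varpi W^*&\varpi W_1\end{smallmatrix}\right)$ with $W_0,W,W_1$ over $S'$. Let $Q_\varepsilon=W_\varepsilon\bmod\varpi$. The Gram determinant is $\det Q$ times a unit of $S[1/\varpi]$, that is, $\prod_jg_j$ times a power of $\varpi$ and a unit of $S$. Removing the power of $\varpi$ and reducing gives the formula.
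\end{proof}

Now let $P$ be as in Lemma \ref{lin}(3). We construct an admissible profile of rank $s$ with end $(H_i)$.

\medskip\noindent\textbf{Step 1. A good basis.}
Extend $v_\xi$ to $\Q_p(t)'$ by taking the minimum over the coordinates in a $\Z_p$-basis of $\fo$. Let $\mu_k(\xi)$ be the least valuation of a $k\times k$ minor of $P$, with $\mu_0=0$. It is piecewise linear, with finitely many breaks, all at rational heights. Choose the vertices so that every $\mu_k$ is linear on each edge other than the trunk. On each such edge choose an interior test point of rational height.

The $k$-th leading principal minor of $g^*Pg$ is a polynomial in the coordinates of $g$. At a test point $\xi$, its coefficients have valuation at least $\mu_k(\xi)$ by the Cauchy--Binet formula. Equality holds for some coefficient, because $P$ can be diagonalized over the valuation ring of $v_\xi$. Taking residues, we get finitely many nonzero polynomials with coefficients in $\F_p(u)$. For $q=p^d$ with $d$ odd and large, there is an invertible $g$ with coordinates in $\F_q$ at which none of them vanishes.

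We lift $g$, extend scalars to $\Z_q$, and replace $P$ by $g^*Pg$. For the rest of this subsection, places and the rings $S_\fc$ are taken over $\F_q$ and $\Z_q$. The leading principal minors $f_k$ of $P$ now satisfy $v_\xi(f_k)=\mu_k(\xi)$ at the test points. On an edge, $v_\xi(f_k)-\mu_k(\xi)$ is concave and nonnegative and vanishes at an interior point, so it vanishes identically. Thus $v_\xi(f_k)=\mu_k(\xi)$ at all heights $h\ge1$. Gaussian elimination gives
$$P=U^*\diag(F_1,\dots,F_s)U,\qquad F_k=f_k/f_{k-1},\quad f_0=1,$$
where $U$ is upper unitriangular and its $k$-th row consists of $k\times k$ minors divided by $f_k$. So $U$ is integral for every $v_\xi$ of height at least $1$.

\medskip\noindent\textbf{Step 2. The profile.}
On an edge $e$ other than the trunk, let $w_j(e)p^{a_j(e)}(t-y_i)^{b_j(e)}$ be the leading monomial of $F_j$. Then the $\lambda_j=\mu_j-\mu_{j-1}$ are the valuations of the elementary divisors of $P$, so they are nonnegative and nondecreasing in $j$. On the trunk put $\lambda_j=h\lambda_j(\xi_0)$, and let $w_j$ lift the leading coefficient at $\infty$ of $\res_{\xi_0}F_j$.

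Since $d$ is odd, the quadratic character of $\F_q$ restricts to $\chi$. In type $\sym$ we may therefore replace each $w_j(e)$ by an element of $\Z_p^\times$ with the same character, and this does not affect \eqref{C1} or \eqref{C2}. In the other types we replace it by $1$.

Letting $h\to\infty$ on the $i$-th ray shows that $U(y_i)$ is defined and integral. So $P(y_i)$ is congruent to $\diag(F_j(y_i))$. In type $\sym$, a form over $\Z_p$ is determined by the ranks and the characters of the determinants of its Jordan constituents \cite[92:2]{OMe63}. These are unchanged by the extension to $\Z_q$. Hence in every type the end of the profile is $(H_i)$.

\medskip\noindent\textbf{Step 3. Admissibility.}
Fix a vertex $\xi$ and put $g_j=\res_\xi F_j$. For a free place $\fc$, let $g_{j,\fc}$ be the residue of $F_j/\varpi_\fc^{l_j}$. It is $g_j$ if $\fc$ is finite, and $g_j/u^{l_j}$ otherwise. A principal divisor has degree $0$, so \eqref{lead} gives
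$$\sum_{\fc\text{ free}}\deg\fc\cdot\ord_\fc g_{j,\fc}=\delta_j.$$
At $\xi_0$ this uses $n_j(e_\infty)=l_j$. Apply Lemma \ref{local} to the leading $k\times k$ block of $P$ over each $S_\fc$, obtaining forms $Q_{\varepsilon,\fc}$. Put $z_\varepsilon=\sum_\fc\deg\fc\cdot\ord_\fc\det Q_{\varepsilon,\fc}\ge0$. Then
$$z_0+z_1=\delta_1+\dots+\delta_k.$$
It remains to show that $z_\varepsilon\ge\rho(J)$ for $J=J_k^\varepsilon$. This is clear in type $\gen$. In the other types, $\det Q_{\varepsilon,\fc}$ differs from $\prod_{j\in J}g_{j,\fc}$ by a square or a norm from $\F_{q^2}(u)$. For such an element $\deg\fc\cdot\ord_\fc$ is even. Hence $z_\varepsilon\equiv\delta(J)\pmod2$, which settles type $\her$.

In type $\sym$ we must also show that $J$ is coherent if $z_\varepsilon=0$. In this case, at each finite free place, $\diag(g_j)_{j\in J}$ is congruent to an invertible integral form. So $\prod_{j\in J}g_j$ equals $\prod_{j\in J}\big(\overline{w_j(e_\infty)}\prod_c(u-c)^{n_j(e_c)}\big)$ times a square. Comparing leading coefficients at $c$ gives \eqref{C1}.

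Moreover, the Hasse invariant of $\diag(g_j)_{j\in J}$ is $1$ at each finite free place. At $c\in C\cup\{\infty\}$ it is the factor of \eqref{C2} indexed by $c$. This follows from \eqref{lead}, except at the place $\infty$ of $\xi_0$. There $\diag(g_j/u^{l_j})_{j\in J}$ is congruent to an invertible form over $\F_q[[1/u]]$ whose determinant is in the square class of $\prod_{j\in J}\overline{w_j(e_\infty)}$. It is therefore congruent to $\diag(\overline{w_j(e_\infty)})_{j\in J}$, and multiplying by $u^\varepsilon$ gives the claim. The product formula now gives \eqref{C2}. This proves the necessary condition. \qed

\subsection{Links}\label{S32}

In this subsection $p>4^{m+1}(m+2)^2$, and we fix a vertex of a $\sym$-admissible profile. The first lemma is the usual consequence of Weil's bound, as in Graham and Spencer \cite{GS71}.

\begin{lemma}\label{weil}
Let $G_1,\dots,G_\nu\in\F_p[u]$ be distinct monic irreducible polynomials of total degree $n\ge 1$. If $p\ge4^\nu n^2$ (resp.\ $p>2^\nu n$), there is a monic irreducible $G$ of degree $1$ (resp.\ $2$) for which the symbols $(G/G_i)\in\{\pm1\}$ take any prescribed values.
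\end{lemma}

\begin{proof}
Let $q=p^{\deg G}$ and let $\chi_q$ be the quadratic character of $\F_q$. By reciprocity, we need a generator $\theta$ of $\F_q$ over $\F_p$ with prescribed values $\chi_q(G_i(\theta))=\eta_i$. For squarefree nonconstant $f$, we have $|\sum_\theta\chi_q(f(\theta))|\le(\deg f-1)\sqrt q$ \cite[Theorem 5.41]{LN97}. Hence
$$\sum_{\theta\in\F_q}\prod_i\big(1+\eta_i\chi_q(G_i(\theta))\big)\ge q-2^\nu(n-1)\sqrt q.$$
The roots of the $G_i$ and the non-generators contribute at most $2^\nu n$ if $q=p$, and at most $2^\nu(n+p)$ if $q=p^2$. In both cases this is less than the right-hand side.
\end{proof}

Since $m\ge2$, the lemma gives both degrees when $\nu\le m+1$ and $n\le m+2$. It gives degree $2$ when $\nu\le m+4$ and $n\le m+8$.

A \emph{link} from $j$ to $k$, where $1\le j<k\le s+1$, is a power $G^n$ $(n\ge1)$ of a monic irreducible $G\in\F_p[u]$ with no root in $C$. Given a finite family of links, put for $1\le j\le s$
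$$\psi_j=\overline{w_j(e_\infty)}\prod_{c\in C}(u-c)^{n_j(e_c)},\qquad g_j=\psi_j\prod_{\text{links from }j}G^n\prod_{\text{links to }j}G^{-n}.$$
From now on $\sigma_k\ge0$ denotes the difference of the two sides of \eqref{adm}, and $\sigma_0=0$. In types $\her$ and $\sym$ it is even, because $\rho(J)\equiv\delta(J)\pmod 2$.

\begin{lemma}\label{links}
There is a family of links with the following properties.
\begin{enumerate}
\item $\deg(g_j/\psi_j)=\delta_j$ for every $j$.
\item $\chi((g_j/\psi_j)(c))=\gamma_j(c)$ for every $j$ and $c\in C$.
\item Two links sharing an index $j\le s$ have different polynomials $G$.
\item Let $G^n$ be a link from $j$ to $k\le s$. If $l_k-l_j$ is even, then $-g_jg_k$ is a nonzero square modulo $G$. If $l_k-l_j$ is odd, then $\deg G=1$ and $n$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We treat each parity $\varepsilon$ separately. Let $j_1<j_2<\cdots$ be the elements of $J_s^\varepsilon$, followed by $s+1$. For $j_\nu\le s$ put $I_\nu=\{j_1,\dots,j_\nu\}$. Starting from $G_0=1$, we choose monic $G_\nu$ of degree $\rho(I_\nu)$ with
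$$\chi(G_\nu(c))=\prod_{j\in I_\nu}\gamma_j(c)\qquad(c\in C).$$
Each $G_\nu\ne1$ becomes a link from $j_\nu$ to $j_{\nu+1}$, so that $g_{j_\nu}=\psi_{j_\nu}G_\nu/G_{\nu-1}$ and (2) holds.

If $\rho(I_\nu)>0$, we take an irreducible $G_\nu$ from Lemma \ref{weil}. When $G_{\nu-1}\ne1$, we also prescribe $(G_\nu/G_{\nu-1})$ so that (4) holds for the link $G_{\nu-1}$. In particular $G_\nu\ne G_{\nu-1}$, which gives (3).

If $\rho(I_\nu)=0$, then $G_\nu=1$ has the required signs by \eqref{C1}. We must check (4) for $G_{\nu-1}$, if it is a link. Consider the form $\diag(g_j)_{j\in I_\nu}$. At $c\in C$, the entry $g_j$ is in the square class of $\overline{w_j(e_c)}(u-c)^{n_j(e_c)}$. At $\infty$ it is in the square class of $\overline{w_j(e_\infty)}u^{n_j(e_\infty)}$, because $\deg(g_j/\psi_j)\equiv\delta_j\pmod2$. By \eqref{C2}, the Hasse invariants at these places have product $1$.

At any other place $G$, the form is a direct sum of units and of one block $\diag(g_j,g_k)$ for each link with polynomial $G$. All these summands have unit determinant, and $(g_j,g_k)=(g_j,-g_jg_k)=(-g_jg_k/G)$. By the product formula, the symbols $(-g_jg_k/G)$ of the links among $G_1,\dots,G_{\nu-1}$ have product $1$. All but the last are $1$ by induction, so the last is $1$ too.

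\medskip\noindent\textbf{Step 2.} Now (2), (3) and (4) hold, and $\sum_{j\le k}\deg(g_j/\psi_j)=\rho(J_k^0)+\rho(J_k^1)$. To obtain (1), we add a link of degree $\sigma_k$ from $k$ to $k+1$ whenever $\sigma_k>0$, for $k=1,\dots,s$ in turn. Let $\mathcal G$ consist of the $u-c$ $(c\in C)$ and the polynomials of the existing links having an index in $\{k,k+1\}\setminus\{s+1\}$. There are at most five such links.

If $k=s$ or $l_{k+1}-l_k$ is odd, we add $G^{\sigma_k}$ for any monic linear $G\notin\mathcal G$. Otherwise $k$ and $k+1$ are consecutive in one parity class, so there are at most four such links. By Lemma \ref{weil}, there is an irreducible quadratic $G$ which is a nonzero square modulo every member of $\mathcal G$, and we add $G^{\sigma_k/2}$. By reciprocity, every member of $\mathcal G$ is a square modulo $G$, and so is every constant. Hence $-g_kg_{k+1}$ is a nonzero square modulo $G$.

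In both cases the new link satisfies (3) and (4). It is a nonzero square modulo every member of $\mathcal G$, so it preserves (2), and it preserves (4) for the earlier links.
\end{proof}

\subsection{The sufficient condition}\label{S33}

Fix an admissible profile and assume the hypotheses of Theorem \ref{main}. We construct a diagonal matrix of rational functions with this profile, and then remove its poles by a unipotent congruence.

\medskip\noindent\textbf{Step 1. Factors.}
Let $\xi$ be a vertex of height $r/N$. Let $\fc$ be a finite free place at $\xi$, with monic irreducible polynomial $G$ and a monic lift $\widetilde G\in\Z_p[u]$. A \emph{factor} at $\fc$ is an element
$$\Phi=\widetilde G(u)^n+\tau\varpi\qquad(n\ge1,\ \tau\in\Z_p).$$
Its degree is $\deg\Phi=n\deg G$, and it is \emph{basic} if $n=1$ and $\tau=0$. Since $\alpha<N$, the polynomial $\Phi^\sharp=p^{r\deg\Phi}\Phi$ is monic in $t$ of degree $N\deg\Phi$. At each of its roots, $u$ is a unit reducing to a root of $G$. Thus $\Phi^\sharp\in\Z_p[t]$, and:
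\begin{itemize}
\item the strict transform of $\Phi^\sharp=0$ meets the exceptional locus only at $\fc$, with local equation $\Phi$;
\item $v_{\xi_0}(\Phi^\sharp)=N\deg\Phi$;
\item above $\xi_0$, the valuation of $\Phi^\sharp$ has slope $N\deg\Phi$ on the edges below $\xi$, and slope $0$ on all other edges.
\end{itemize}
At the place $\infty$ of $\xi_0$, the basic factor is $\Phi=1/u$, of degree $1$, with $\Phi^\sharp=p$. It has the same three properties.

For each vertex $\xi$ and each $j$, we define a product $\Psi_{j,\xi}$ of integer powers of factors, of total degree $\delta_j$. Under the hypothesis of Theorem \ref{main}(1) there is a free place of degree $1$, because either $\xi=\xi_0$ or $|C_\xi|<p$. Let $\Phi_1$ be its basic factor, and let $\Phi_2$ be the basic factor at a place of degree $2$.
\begin{itemize}
\item In type $\gen$, put $\Psi_{j,\xi}=\Phi_1^{\sigma_j-\sigma_{j-1}}$.
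\item In type $\her$, put $\Psi_{j,\xi}=\Phi_1^{\iota_j}\Phi_2^{(\sigma_j-\sigma_{j-1})/2}$. Here $\iota_j=0$ if $\delta_j$ is even, and $\iota_j$ runs through $1,-1,1,\dots$ on the indices in each $J_s^\varepsilon$ with $\delta_j$ odd. Thus $\iota_1+\dots+\iota_k=\rho(J_k^0)+\rho(J_k^1)$.
\item In type $\sym$, lift each link $G^n$ of Lemma \ref{links}, from $j$ to $k$, to the factor $\widetilde G^n+\tau\varpi$. If $k\le s$ and $l_k-l_j$ is odd, let $\tau$ be a unit lifting the value of $g_jg_k$ at the root of $G$. Otherwise let $\tau=0$. Then $\Psi_{j,\xi}$ is the product of the lifts of the links from $j$, divided by those of the links to $j$.
\end{itemize}

\medskip\noindent\textbf{Step 2. The diagonal matrix.}
Extend $\sharp$ multiplicatively, and put
$$F_j=w_j(\text{trunk})\prod_{i=1}^m(t-y_i)^{b_j(e^{(i)})}\prod_\xi\Psi_{j,\xi}^\sharp,\qquad F=\diag(F_1,\dots,F_s).$$
For an edge $e$, the definition of $\delta_j$ telescopes: $b_j(e)$ is the sum of $N\delta_j$ over the vertices above $e$, plus the sum of $b_j(e^{(i)})$ over the rays containing $e$. By Step 1, the valuation of $F_j$ has slope $b_j(e)$ on every edge other than the trunk, and $v_{\xi_0}(F_j)=b_j(\text{trunk})=\lambda_j(\xi_0)$. Hence $v_\xi(F_j)=\lambda_j(\xi)$ at all heights $h\ge1$.

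In type $\sym$, we claim that $\res_\xi F_j\in\F_p^{\times2}g_j$ at each vertex, and that the unit in the leading monomial of $F_j$ on each edge $e$ is $w_j(e)$ times a square. This holds on the trunk, since all the $\Phi^\sharp$ are monic. Suppose it holds on the edge below $\xi$. The functions $\res_\xi F_j$ and $g_j$ have the same order at each $c\in C$ by \eqref{lead}, and at each finite free place by construction. Their leading coefficients at $\infty$ agree up to a square, so the claim holds at $\xi$. Lemma \ref{links}(2) and \eqref{lead} then give it on each $e_c$.

In every type, it follows that $(\cok(F(y_i)))_i$ is the end of the profile.

\medskip\noindent\textbf{Step 3. Removing poles locally.}
Let $\fc$ be a place at which factors were used, and let $\Phi_\fc$ be the product of these factors. We find $U_\fc\in\calU(\widehat S_\fc[1/\Phi_\fc])$ such that $U_\fc^*FU_\fc$ is a form over $\widehat S_\fc$. Write $\varpi$ for $\varpi_\fc$. Each $F_j$ is $\varpi^{l_j}\epsilon_j$ times the part of $\Psi_{j,\xi}$ at $\fc$, with $\epsilon_j\in\widehat S_\fc^\times$.

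\smallskip\noindent\emph{Case 1. Type $\gen$, or the place of degree $2$ in type $\her$.} Here $\widehat S_\fc'=\widehat S_\fc\times\widehat S_\fc$ with the swap. So it is enough to make $F$ integral by multiplying by a lower unitriangular matrix on the left and an unrelated upper unitriangular matrix on the right. We have $F=\Delta\Lambda$, where $\Lambda=\diag(\varpi^{l_j}\epsilon_j)$ and $\Delta=\diag(\Phi^{\nu_j-\nu_{j-1}})$, with $\nu_0=0$ and $\nu_j\ge0$.

Let $Y$ have first row $(\Phi^{\nu_1},\dots,\Phi^{\nu_s})$, entries $-1$ on the subdiagonal, and zeros elsewhere. Its $k$-th leading principal minor is $\Phi^{\nu_k}$. Hence $Y=Y_-\Delta Y_+$, with $Y_-$ lower and $Y_+$ upper unitriangular over $\widehat S_\fc[1/\Phi]$. The matrix $\Lambda^{-1}Y_+\Lambda$ is also defined over this ring, because $l_1\le\dots\le l_s$. Finally, $Y_-F(\Lambda^{-1}Y_+\Lambda)=Y\Lambda$ is integral.

\smallskip\noindent\emph{Case 2. The place of degree $1$ in type $\her$, or type $\sym$.} By the choice of the $\iota_j$, or by Lemma \ref{links}(3), $F$ is a direct sum of integral entries and blocks
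$$\diag(F_j,F_k)=\diag(\varpi^{l_j}\epsilon_j\Phi,\ \varpi^{l_k}\epsilon_k/\Phi),\qquad j<k.$$
Congruence by $\left(\begin{smallmatrix}1&\eta/\Phi\\0&1\end{smallmatrix}\right)$ makes such a block integral, provided that $\eta\in\widehat S_\fc'$ satisfies
\begin{equation}\label{norm}
\eta\eta^*\equiv-\varpi^{l_k-l_j}\epsilon_k/\epsilon_j\pmod\Phi.
\end{equation}
In type $\her$, $l_k-l_j$ is even and every unit of $\widehat S_\fc$ is a norm, so $\eta$ exists. In type $\sym$, the residue of $\epsilon_j\epsilon_k$ is that of $g_jg_k$ up to a square, by Step 2. If $l_k-l_j$ is even, $\eta$ exists by Lemma \ref{links}(4) and Hensel's lemma. If $l_k-l_j$ is odd, then $-\varpi\equiv\widetilde G^n/\tau\pmod\Phi$, with $n$ even. The right-hand side of \eqref{norm} is then congruent to $\varpi^{l_k-l_j-1}\widetilde G^n\epsilon_k/(\tau\epsilon_j)$, which is a square by the choice of $\tau$.

\medskip\noindent\textbf{Step 4. Patching.}
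Let $Z_\fc$ be the sum of the strict transforms of $\Phi^\sharp=0$ over the factors used at $\fc$. These divisors are disjoint from each other and from the $L_i$. Away from them $F$ is regular, since $\lambda_j\ge0$ and $b_j(e^{(i)})\ge0$.

Start with $U=I$ and treat the places one at a time, keeping $U$ regular outside the divisors already treated. At $\fc$, Lemma \ref{patch} gives $U^{-1}U_\fc=VW$, with $V$ unitriangular and regular outside $Z_\fc$, and $W\in\calU(\widehat S_\fc)$. Replace $U$ by $UV=U_\fc W^{-1}$. Then $U^*FU$ becomes regular at $\fc$, hence along $Z_\fc$, and it stays regular along the divisors treated earlier.

At the end, $P=U^*FU$ is regular on $\calX$, so it is a form over $\Z_p[[t]]$. Since $U$ is regular along $L_i$, the form $P(y_i)$ is congruent to $F(y_i)$. Lemma \ref{lin} completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
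The tree depends only on $m$, and $\rho^{\her}\ge\rho^{\gen}$. This gives (1). Conditions \eqref{C1} and \eqref{C2} involve only the signs $\chi(w_j(e))$, $\chi(x_i-x_j)$ and $\chi(-1)=\chi(x_1-x_2)\chi(x_2-x_1)$. If all $\chi(x_i-x_j)$ are $1$, taking every $w_j(e)=1$ gives $\rho^{\sym}=\rho^{\her}$. This proves (2).
\end{proof}

\begin{remark}\label{rmk}
\begin{enumerate}
\item Both directions in type $\sym$ apply unchanged over $\Z_q$, where $q=p^d$ with $d$ odd, the bound being imposed on $q$. So for every odd $p$, the ends of $\sym$-admissible profiles are exactly the tuples which are realized by a symmetric matrix after an unramified extension of odd degree.
\item For groups of order at most $p^n$, the criterion is a finite check. By \eqref{adm}, $\lambda_1+\dots+\lambda_k$ is concave on each ray, with integer slopes and with values in $[0,n]$. It can therefore bend only at heights $r/N\le n$ with $N\le n$. At any other vertex, apart from $\xi_0$ and the branch points, all $\delta_j$ vanish. Such a vertex can be erased, since in type $\sym$ the units on its two sides agree up to squares by \eqref{C1}.
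\end{enumerate}
\end{remark}

\section{Explicit cases}\label{S4}

In this section the $x_i$ are distinct modulo $p$, and $u=t/p$.

\subsection{Proof of Theorem \ref{four}}

For $m\le3$, every element of $\calC_{X_m}$ is a product of tuples $(\Z_p/f(y_i)\Z_p)_i$ with $f\in\Z_p[t]$ \cite[Example 2.4 and Section 2.2]{JL24}. It thus comes from a diagonal form, and Lemma \ref{lin} applies. The opposite inclusion is Corollary \ref{cor}(1). Now let $m=4$, and abbreviate $a_i=d_{1,i}$ and $b_i=d_{2,i}$.

\medskip\noindent\textbf{The inequalities hold on $\calC^{\her}_{X_4}$.}
Take $P$ as in Lemma \ref{lin}(3), and blow up the closed point of $\operatorname{Spec}\Z_{p^2}[[t]]$. Let $\mathcal I$ be the ideal of the exceptional curve $\mathbb P^1$. Then $P$ induces a Hermitian form on $\calO^s$ with values in $\mathcal I/\mathcal I^2=\calO(1)$, whose rank at $x_i$ is $a_i$. Let $n_1$ be its generic rank. Its radical is a subbundle $\mathcal K$ of some degree $-\kappa\le0$. The determinant of the form on $\calO^s/\mathcal K$ has $n_1-2\kappa$ zeros. So $\sum_i(n_1-a_i)\le n_1-2\kappa$, which gives
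\begin{equation}\label{e1}
3a_i\le3n_1+2\kappa\le D_1.
\end{equation}

Next, $P$ induces a form on $\mathcal K$ with values in $\mathcal I^2/\mathcal I^3=\calO(2)$. Let $n_2$ be its generic rank and $r_i\le n_2$ its rank at $x_i$. Its radical has degree at most $0$, so the same count gives $\sum_i(n_2-r_i)\le2n_2+2\kappa$.

The number $b_i$ is the rank of the form induced by $p^{-2}P(y_i)$ on the radical of $p^{-1}P(y_i)\bmod p$. This radical contains the fibre of $\mathcal K$ with codimension $n_1-a_i$. Hence $r_i\le b_i\le r_i+2(n_1-a_i)$. The upper bound gives $2a_j+b_j\le2n_1+n_2$. The lower bound, used for the three indices $i\ne j$, gives $n_2+b_j\le D_2+2\kappa$. Therefore
$$a_i+2(a_j+b_j)\le3n_1+n_2+b_j\le3n_1+2\kappa+D_2\le D_1+D_2.$$
If equality holds throughout, then $a_i=n_1$ and $D_1=3n_1+2\kappa\equiv a_i\pmod2$, so $D_2$ is even. Together with \eqref{e1}, this proves the inequalities.

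\medskip\noindent\textbf{The inequalities imply membership in $\calC^{\sym}_{X_4}$.}
We use symmetric versions of the blocks in \cite[Lemma 3.13]{JL24}. Write $z^+=\max(z,0)$. Put $n_1=\max_ia_i$, $c_i=n_1-a_i$ and $n_0=n_1-\sum_ic_i=D_1-3n_1\ge0$. Choose $j$ maximizing $2a_j+b_j$, and put $n_2=2a_j+b_j-2n_1$. Then $0\le n_2\le b_j$ and $n_3:=s-n_1-n_2\ge0$.

Distributing the indices cyclically, choose $n_2$ subsets of $\{1,2,3,4\}$ whose sizes differ by at most one, with $i$ lying in exactly $(n_2-b_i)^+$ of them. None contains $j$. Let $\nu$ of them have size $3$. If $\nu>0$, then
$$\nu=\sum_{i\ne j}(n_2-b_i)-2n_2=2(a_j+b_j)-2n_1-D_2\equiv D_2\pmod2,$$
and the hypothesis gives $2\lceil\nu/2\rceil\le n_0$.

We build a symmetric block diagonal matrix $Q(u)$. For each chosen subset $I$ of size at most $2$, take the block $p\prod_{i\in I}(u-x_i)$. Write $g=\prod_{i\ne j}(u-x_i)=g_0+ug_1$ with $\deg g_0,\deg g_1\le2$, and consider
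$$\begin{pmatrix}0&0&1&-u\\0&0&pg_1&pg_0\\1&pg_1&0&0\\-u&pg_0&0&0\end{pmatrix},\qquad\begin{pmatrix}0&1&-u\\1&0&pg_1/2\\-u&pg_1/2&pg_0\end{pmatrix}.$$
These are equivalent to $\diag(1,1,pg,pg)$ and $\diag(1,1,pg)$. Take $\lfloor\nu/2\rfloor$ copies of the first, one copy of the second if $\nu$ is odd, and $n_0-2\lceil\nu/2\rceil$ blocks $(1)$. The blocks so far have total size $n_0+n_2$. At $u=x_i$ they have $n_0$ elementary divisors $1$ and $\min(b_i,n_2)$ elementary divisors $p$.

The last block is
$$\begin{pmatrix}\bigoplus_i\big((u-x_i)I_{c_i}+pE_i\big)&pW\\pW^T&0\end{pmatrix},$$
where $E_i$ is symmetric and $W$ is a column of $c_i\times n_3$ matrices $W_i$. At $u=x_i$ it has $\sum_{i'\ne i}c_{i'}=a_i-n_0$ elementary divisors $1$. The number of its elementary divisors $p$ is the rank modulo $p$ of $\left(\begin{smallmatrix}E_i&W_i\\W_i^T&0\end{smallmatrix}\right)$. This rank can be any integer from $0$ to $c_i+\min(c_i,n_3)$. We make it $(b_i-n_2)^+$, which is allowed because $2a_i+b_i\le2n_1+n_2$ and $a_i+b_i\le s$.

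Now $P(t)=pQ(t/p)$ is a symmetric $s\times s$ matrix over $\Z_p[t]$, and $\cok(P(y_i))$ agrees with $H_i$ modulo $p^3$. By adding matrix multiples of the polynomials $\prod_{i'\ne i}(t-y_{i'})$, we can change the $P(y_i)$ independently by arbitrary symmetric matrices divisible by $p^3$. Each $P(y_i)$ is congruent to a diagonal matrix, so we can arrange that its cokernel is $H_i$. Lemma \ref{lin} finishes the proof. \qed

\subsection{Proof of Theorem \ref{eight}, and examples}

Put $\Theta(u)=\prod_{j=3}^8(u-x_j)$. Suppose that $(H_i)\in\calC^{\sym}_{X_m}$, and take a symmetric $2\times2$ matrix $P=(P_{jk})$ as in Lemma \ref{lin}(3). By \eqref{roots}, the entries of $P$ have $v_{\xi_0}\ge2$, and $v_{\xi_0}(\det P)=6$. Moreover $p^{-6}\det P(pu)\equiv c\,\Theta(u)\pmod p$ for a unit $c$.

The matrix $p^{-2}P(pu)\bmod p$ is nonzero and singular, has degree at most $2$, and vanishes at $x_1$ and $x_2$. So it is $(u-x_1)(u-x_2)$ times a constant symmetric matrix of rank $1$. One diagonal entry of that matrix is nonzero, say the first. By Hensel's lemma, $P_{11}(pu)$ has roots $x_i'\equiv x_i\pmod p$ in $\Z_p$ for $i=1,2$. Then $-\det P(px_i')=P_{12}(px_i')^2$, so $-c\,\Theta(x_1)$ and $-c\,\Theta(x_2)$ are squares modulo $p$. Hence so is $\Theta(x_1)\Theta(x_2)$.

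Conversely, suppose that $\Theta(x_1)\Theta(x_2)$ is a square. There are a unit $c$ and $f\in\Z_p[u]$ of degree at most $1$ with $f(x_i)^2=-c\,\Theta(x_i)$ for $i=1,2$. With $g=(u-x_1)(u-x_2)$, the matrix
$$P=\begin{pmatrix}p^2g&p^3f\\p^3f&p^4(c\,\Theta+f^2)/g\end{pmatrix}$$
has entries in $\Z_p[t]$ and determinant $p^6c\,\Theta$. Its cokernel at $y_i$ is $H_i$ for every $i$, and Lemma \ref{lin} applies.

Finally, $p\ge11$, and $\chi((x_1-x)(x_2-x))$ takes each of the values $\pm1$ for at least $(p-3)/2\ge4$ residues $x$. So both cases occur as $X_m$ varies. \qed

\begin{example}\label{small}
Consider the profiles of rank $1$ with the single vertex $\xi_0$ and $\lambda_1=\min(h,1)$. Here $\delta_1=1$, so they are $\sym$-admissible for every choice of units. Their ends are the $2^m$ tuples of groups $\Z/p\Z$ with arbitrary perfect pairings. By Lemma \ref{lin}, such a tuple is realized only if its sign vector $(\chi(w_1(e^{(i)})))_i$ is $(\chi(a+bx_i))_i$ for some $a,b\in\F_p$. There are at most $2(p+1)$ such vectors. Hence the converse in Theorem \ref{main}(2) fails when $p<2^{m-1}-1$.
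\end{example}

\begin{example}
Even without symmetry, the inequalities proposed in \cite[Conjecture 1.9]{JL24},
$$\sum_{k=1}^{r-1}\sum_{l\le k}d_{l,i_k}+(m-r)\sum_{l\le r}d_{l,i_r}\le D_1+\dots+D_r\qquad(1\le r\le m-2),$$
cannot replace \eqref{adm} when $m\ge5$. Take $H_1=(\Z/p^2\Z)^2$, $H_2=H_3=H_4=\Z/p\Z\times\Z/p^3\Z$ and $H_i=\Z/p\Z\times\Z/p^2\Z$ for $i\ge5$. The left-hand side is at most $m-1=D_1$ for $r=1$, and at most $2m-3=D_1+D_2$ for $r\ge2$. However, $\det(A+tI)$ would have valuations $4,4,4,4,3$ at $y_1,\dots,y_5$, contrary to \eqref{roots}.
\end{example}

\end{document}
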